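\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Gradient regularity for singular or degenerate fully nonlinear parabolic equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{lemme}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Kc}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
We prove that the viscosity solutions of
$$u_t=F(x,t,\nabla u,D^2u)+h\cdot\nabla u|\nabla u|^\alpha+f$$
have a H\"older continuous gradient, in the interior and up to a $C^{1,\theta}$ lateral boundary. The ellipticity of $F$ is of order $|\nabla u|^\alpha$, with any $\alpha>-1$ and any ellipticity ratio, and $F$ need not be convex, concave or differentiable. We ask that $F$ be $\frac12$-H\"older in the gradient variable, and we show that $\frac13$ is not enough. We also improve the global H\"older estimate in domains with the cone property.
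\end{abstract}

\section{Introduction}

We study the regularity of the viscosity solutions of
\begin{equation}\label{eq}
u_t=F(x,t,\nabla u,D^2u)+h(x,t)\cdot\nabla u|\nabla u|^\alpha+f(x,t),
\end{equation}
where $\alpha>-1$, $h$ and $f$ are bounded and continuous, and $F$ is elliptic with constants comparable to $|\nabla u|^\alpha$. Examples are the $p$-Laplacian, its non variational versions, and $|\nabla u|^\alpha F_0(D^2u)$ with $F_0$ any uniformly elliptic operator vanishing at $0$, such as an Isaacs operator.

Demengel \cite{D} solved the Dirichlet problem for \eqref{eq} under an exterior cone condition, and proved that the solution is H\"older continuous when $f$ is H\"older continuous in time. Our main result, Theorem \ref{main}, is that \emph{the gradient of the solution exists and is H\"older continuous}. It requires no convexity and no smallness, only uniform continuity of $F$ in $(x,t)$ and $\frac12$-H\"older continuity in the gradient variable. Theorem \ref{bdry} extends the estimate up to a $C^{1,\theta}$ lateral boundary. In domains with the cone property, Theorem \ref{cone} removes the time regularity of $f$ from the estimate of \cite{D} and increases its time exponent when $\alpha>0$.

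Some quantitative continuity in the gradient variable is necessary. In the appendix we give an operator in the class of \cite{D}, $\frac13$-H\"older in that variable, with a solution which is not differentiable. We do not know what happens between $\frac13$ and $\frac12$.

Without convexity no smooth approximate solutions are available, so the equation cannot be differentiated. We work with the differences $u(x,t)-u(y,t)$ instead. A first doubling of variables shows that the Lipschitz constant decreases in a smaller cylinder, unless it is almost attained by two points at a fixed distance. A second one gives a strong maximum principle for such pairs, which forces the solution to be almost affine. These two steps, in Section \ref{sdecay}, are the new part of the argument. The dependence on $(x,t)$ and the lower order terms are then treated by perturbation.

\bigskip
In the stationary case, gradient estimates without convexity are due to Imbert and Silvestre \cite{IS} and, up to the boundary, to Birindelli and Demengel \cite{BD}. For parabolic equations of $p$-Laplace type in nondivergence form they were proved by Jin and Silvestre \cite{JS} and Imbert, Jin and Silvestre \cite{IJS}. Attouchi \cite{A} and Attouchi and Ruosteenoja \cite{AR} added a right hand side.

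For $u_t=|\nabla u|^\alpha F_0(D^2u)+f$, Lee, Lee and Yun \cite{LLY} proved the interior estimate when $F_0$ is convex or concave and has a H\"older continuous derivative. Still with $F_0$ convex or concave, Lee, Lian, Yun and Zhang \cite{LLYZ} found the optimal exponent for $\alpha>0$ and $f=0$, and Yun \cite{Y} obtained boundary estimates. To our knowledge, the only result for nonconvex $F_0$ and $\alpha\ne0$ is that of J. Wang \cite{JW}, where $\alpha$ is close to $0$ and the ellipticity ratio is close to $1$. We remove these restrictions on the operator. Our exponent is not explicit, so we do not recover the exponents of \cite{LLYZ,JW}, and unlike \cite{Y} we consider only cylindrical domains.

Several ideas are borrowed. The alternative between decay of the gradient and closeness to an affine function comes from \cite{DF,JS,IJS}, and the quadratic term in the proof of Lemma \ref{rigid} imitates the auxiliary function of \cite{JS}. The doubling method is that of Ishii and Lions \cite{IL}. Proposition \ref{flat} is a variant of the small perturbation theorems of Savin \cite{S} and Y. Wang \cite{YW}. The final iteration follows Caffarelli \cite{C} and \cite{A,AR}. At the boundary we use ideas of Krylov \cite{K} and of \cite{LZ,Y}.

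\section{Notations and hypotheses}

Let $S$ be the space of symmetric $N\times N$ matrices, with the operator norm. For $r,\lambda>0$ we put
$$Q(r,\lambda)=B_r\times(-r^2\lambda^{-\alpha},0],\qquad Q_r=Q(r,1),\qquad |(x,t)|=|x|+|t|^{1/2}.$$
A superscript $+$ denotes the intersection with $\{x_N>0\}$. By ``$\lambda$-Lipschitz'' we mean $\lambda$-Lipschitz in $x$ for each $t$.

Let $0<a\le A$, and let $\tilde\omega,\varpi$ be continuous nondecreasing functions vanishing at $0$. The hypotheses on $F$, for $p,q\neq0$ and $X\in S$, are the following.
\begin{itemize}
\item[(F1)] $F(x,t,p,0)=0$, and for $P\ge0$
$$a|p|^\alpha\tr P\le F(x,t,p,X+P)-F(x,t,p,X)\le A|p|^\alpha\tr P.$$
\item[(F2)] $|F(x,t,p,X)-F(y,t',p,X)|\le\tilde\omega(|x-y|+|t-t'|)\,|p|^\alpha\|X\|$.
\item[(F3)] If $|p-q|\le|q|/2$, then
$$|F(x,t,p,X)-F(x,t,q,X)|\le\varpi(|p-q|/|q|)\,|q|^\alpha\|X\|.$$
\item[(F4)] $\varpi(s)=\Lambda\sqrt s$ for some $\Lambda\geq0$.
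\end{itemize}
Conditions (F1)--(F3) are assumed throughout. They follow from the hypotheses (H1), (H2), (H4) of \cite{D}, by homogeneity and compactness. Condition (F4) is weaker than the Lipschitz condition (H6) of \cite{D}, and it holds for all the examples in the introduction.

A constant is \emph{universal} if it depends only on $N,\alpha,a,A,\varpi$. We write $\Mc^\pm$ for the Pucci operators with constants $a,A$, and $\Mc^\pm_*$ for those with constants $a_*=4^{-|\alpha|}a$, $A_*=4^{|\alpha|}A$. We fix an even integer $k>\max(2,\frac{2+\alpha}{1+\alpha})$. Test functions are $C^2$.

\begin{defi}\label{def1}
A continuous function $u$ is a subsolution of \eqref{eq} if:
\begin{itemize}
\item[(i)] at a local maximum of $u-\varphi$ where $\nabla\varphi\ne0$,
$$\varphi_t\le F(x,t,\nabla\varphi,D^2\varphi)+h\cdot\nabla\varphi|\nabla\varphi|^\alpha+f;$$
\item[(ii)] if $M\ge0$ and $u-\varphi(t)-M|x-x_0|^k$ has a local maximum at $(x_0,t_0)$, then $\varphi'(t_0)\le f(x_0,t_0)$.
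\end{itemize}
Supersolutions are defined with minima, $M\le0$ and reversed inequalities. A solution is both a subsolution and a supersolution.
\end{defi}

Solutions in the sense of \cite{D} satisfy (ii); this is \cite[Lemma 1]{D}. So do the usual viscosity solutions when $\alpha\ge0$.

\begin{defi}
Let $0\le\eta\le1$, $K\ge0$, and $E(p,X)=\eta|p|^\alpha\|X\|+K(1+|p|^{1+\alpha})$. A continuous function $u$ belongs to $\Sc(\eta,K)$ if there is an operator $G(p,X)$ satisfying (F1) and (F3) such that, in the sense of Definition \ref{def1},
$$G(\nabla u,D^2u)-E(\nabla u,D^2u)\le u_t\le G(\nabla u,D^2u)+E(\nabla u,D^2u).$$
In (ii), $f$ is replaced by $K$ for maxima and by $-K$ for minima.
\end{defi}

Freezing $F$ at a point shows that a solution of \eqref{eq} belongs to $\Sc(\eta,\|f\|_\infty+\|h\|_\infty)$, with $\eta$ small in small cylinders. The class is invariant under $u\mapsto-u$ and under rotations. If $u\in\Sc(\eta,K)$, then
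\begin{equation}\label{scal}
u_{r,\lambda}(x,t):=\frac{u(rx,r^2\lambda^{-\alpha}t)}{r\lambda}\in\Sc\big(\eta,\,Kr\max(1,\lambda^{-1-\alpha})\big),
\end{equation}
with the operator $r\lambda^{-1-\alpha}G(\lambda p,\lambda X/r)$. Note also that for $\varphi=M|x-x_0|^k$, $M>0$ and $x\neq x_0$,
\begin{equation}\label{pow}
|\nabla\varphi|^\alpha\|D^2\varphi\|\le CM^{1+\alpha}|x-x_0|^{k(1+\alpha)-2-\alpha},
\end{equation}
where the last exponent is positive.

\begin{lemme}\label{stab}
If $u_n\in\Sc(\eta_n,K_n)$, $\eta_n,K_n\to0$ and $u_n\to u$ locally uniformly, then $u\in\Sc(0,0)$.
\end{lemme}

\begin{proof}
By (F1) and (F3), a subsequence of the operators converges locally uniformly in $\{p\neq0\}\times S$, and (i) passes to the limit as usual. For (ii), make the maximum strict by increasing $M$ and adding $(t-t_0)^2$ to $\varphi$. The corresponding maxima for $u_n$ are attained at points $(x_n,t_n)\to(x_0,t_0)$. Use (ii) if $x_n=x_0$, and (i) with \eqref{pow} otherwise. In both cases $\varphi'(t_n)\le o(1)$.
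\end{proof}

\begin{rema}
The inequalities remain valid at a maximum relative to the times $t\le t_0$, in particular on the top of a cylinder. Indeed, subtract $\varsigma/(t_0-t)$, whose derivative has the favourable sign, and let $\varsigma\to0$ as in the preceding proof. From now on local extrema are understood in this sense.
\end{rema}

\section{Doubling of variables and barriers}

In this section $\mathcal O=D\times(-1,0]$ with $D\subset B_1$ open, and $\Kc\subset\mathcal O$ is compact. We prove two compactness results.

\begin{prop}\label{cont}
There is a universal $\eta_0>0$ such that the following holds for $u\in\Sc(\eta_0,1)$ in $\mathcal O$ with $|u|\le3$. The constants and the modulus depend only on $\Kc$, $D$ and universal quantities.
\begin{itemize}
\item[(a)] In $\Kc$ one has $|u(x,t)-u(y,t)|\le C|x-y|^{3/4}$, and $u$ has a fixed modulus of continuity in $(x,t)$.
\item[(b)] If (F4) holds and $u\in\Sc(0,0)$, then $u$ is $C$-Lipschitz in $\Kc$.
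\end{itemize}
\end{prop}

\begin{prop}\label{lin}
Let $\eps_n,\sigma_n\to0$ be positive, $\frac12\le|p_n|\le2$, and $u_n\in\Sc(\sigma_n,\sigma_n\eps_n)$ in $\mathcal O$. Suppose that $w_n=(u_n-p_n\cdot x)/\eps_n$ satisfies $|w_n|\le1$. Then a subsequence of $w_n$ converges locally uniformly to a viscosity solution of $w_t=H(D^2w)$, where $H(0)=0$ and $H$ is uniformly elliptic with constants $a_*,A_*$.
\end{prop}

We need two lemmas, which are proved at the end of the section.

\begin{lemme}\label{two}
There are universal constants $m_0,C>0$ with the following property. Let $u\in\Sc(\eta,K)$, and suppose that
$$u(x,t)-u(y,t)-\phi(x-y)-\chi(x,t)$$
has a local maximum at $(\hat x,\hat y,\hat t)$, where $\phi,\chi$ are $C^2$. At this point put
$$q=\nabla\phi,\qquad p=q+\nabla\chi,\qquad m=\varpi(|\nabla\chi|/|q|)+\eta,$$
and assume $|\nabla\chi|<|q|/2$ and $m<m_0$. Let $\kappa>0$ satisfy $D^2\phi\le\kappa I$. Let $\kappa'=0$, or let $-\kappa'$ be a negative eigenvalue of $D^2\phi$. Then
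\begin{equation}\label{key}
\begin{split}
\chi_t\le{}&|p|^\alpha\big(\Mc^+(D^2\chi)+\eta\|D^2\chi\|\big)\\
&+|q|^\alpha\big(Cm^2\kappa-2a\kappa'\big)+CK(1+|q|^{1+\alpha}).
\end{split}
\end{equation}
\end{lemme}

If $\phi(z)=\xi\cdot z+\omega(|z|)$ and $\omega'>0>\omega''$ at $s=|\hat x-\hat y|>0$, we take $\kappa=\omega'(s)/s$ and $\kappa'=-\omega''(s)$.

\begin{lemme}\label{time}
Let $u\in\Sc(\eta,K)$ in a cylinder containing $\overline{B_\rho(x_0)}\times[t_0,t_1]$. Let $\lambda>0$, and let $\xi=0$ or $|\xi|\ge4k\lambda$. Suppose that $w=u-\xi\cdot x$ satisfies $|w(x,t)-w(x_0,t)|\le\lambda\rho$ on this set. Then, with $\mu=\lambda+|\xi|$ and $C$ universal,
$$|w(x_0,t_1)-w(x_0,t_0)|\le\lambda\rho+C\Big(\frac{\mu^\alpha\lambda}{\rho}+K(1+\mu^{1+\alpha})\Big)(t_1-t_0).$$
\end{lemme}

\begin{proof}[Proof of Proposition \ref{cont}]
Choose a compact cylinder $\Kc'\subset\mathcal O$ which is a neighbourhood of $\Kc$ in $\mathcal O$. For $(x_0,t_0)\in\Kc$ put $\chi=M(|x-x_0|^2+t_0-t)$. Given $\omega$ with $\omega(0)=0$ and $\omega(s)\ge Ls/2$ on $[0,2]$, consider
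\begin{equation}\label{Phi}
\Phi=u(x,t)-u(y,t)-\omega(|x-y|)-\chi(x,t)
\end{equation}
for $(x,t),(y,t)\in\Kc'$ and $t\le t_0$. It suffices to prove $\Phi\le0$ and to take $(x,t)=(x_0,t_0)$. At a positive maximum we have $\chi\le6$ and $0<s:=|x-y|\le12/L$. We fix $M$ so that, for all large $L$, both points lie off the parabolic boundary of $\Kc'$.

(a) Take $\omega(s)=Ls^{3/4}$. Then $|q|\ge L/2$, $\kappa=|q|/s$, $\kappa'=\kappa/4$ and $m\le\eta_0+\varpi(C/L)$. If $\eta_0$ is small and $L$ large, then $m<m_0$ and $Cm^2\le a/4$ in \eqref{key}. Hence
$$-M\le|q|^{1+\alpha}\Big(C-\frac a{4s}\Big),$$
which is false for large $L$, since $1+\alpha>0$. Lemma \ref{time} with $\xi=0$ now gives $|u(x,t)-u(x,t')|\le C\rho^{3/4}+C_\rho|t-t'|$ for every small $\rho$.

(b) Take $\omega(s)=L(2s-s^{5/4})$, so that $L\le|q|\le2L$ for large $L$. By (a) in $\Kc'$, at a positive maximum $\chi\le Cs^{3/4}$. Thus $|\nabla\chi|\le Cs^{3/8}$, and $m^2\le Cs^{3/8}/L$ by (F4). Then \eqref{key} gives
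$$-M\le|q|^\alpha\big(C+Cs^{-5/8}-\tfrac58aLs^{-3/4}\big),$$
which is false for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Consider \eqref{Phi} with $w_n$ in place of $u$ and $\omega(s)=Ls^{3/4}$. We claim that, for a suitable $L$ and all large $n$, $\Phi\le\eps_n$. Otherwise, at the maximum, Proposition \ref{cont}(a) for $u_n$ gives
$$\eps_n^2\le\eps_n\big(w_n(x,t)-w_n(y,t)\big)\le Cs^{3/4},\qquad\text{so}\quad \eps_ns^{-1/4}\le C\eps_n^{1/3}.$$
Apply Lemma \ref{two} to $u_n$, with $\phi(z)=p_n\cdot z+\eps_nL|z|^{3/4}$ and with $\eps_n\chi$. For fixed $L$ we have $q-p_n\to0$ and $m\to0$. Dividing \eqref{key} by $\eps_n$, we get $-M\le C-cLs^{-5/4}$ for large $n$, with $C,c>0$ independent of $L$. This is false for large $L$, which proves the claim.

Thus $|w_n(x,t)-w_n(y,t)|\le L|x-y|^{3/4}+\eps_n$ in $\Kc$. For fixed small $\rho$ and large $n$, Lemma \ref{time} applies with $\xi=p_n$ and $\lambda\rho=\eps_n(L\rho^{3/4}+\eps_n)$. It gives
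$$|w_n(x,t)-w_n(x,t')|\le L\rho^{3/4}+\eps_n+C_\rho|t-t'|.$$
So a subsequence converges locally uniformly. If $G_n$ is the operator of $u_n$, the operators $H_n(X)=G_n(p_n,\eps_nX)/\eps_n$ are uniformly elliptic, and we may assume $H_n\to H$. If $w_n-\varphi$ has a local maximum, testing $u_n$ with $p_n\cdot x+\eps_n\varphi$ and using (F3) gives $\varphi_t\le H_n(D^2\varphi)+o(1)$. Minima are treated in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Adding $|x-\hat x|^4+(t-\hat t)^2$ to $\chi$ and $|z-\hat x+\hat y|^4$ to $\phi$, we may assume that the maximum is strict. For $\varsigma$ small and then $j$ large, the function
$$u(x,t)-\chi(x,t)-\frac{\varsigma}{\hat t-t}-u(y,t')-\phi(x-y)-j(t-t')^2$$
has a local maximum with $t,t'<\hat t$, as close as we wish to $(\hat x,\hat t,\hat y,\hat t)$. Apply the theorem on sums \cite[Theorem 3.2]{CIL} in the variables $(x,t)$, $(y,t')$, and keep the spatial blocks. We obtain $b\in\R$ and $X,Y\in S$ such that
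\begin{gather}
X\xi\cdot\xi-Y\zeta\cdot\zeta\le B(\xi-\zeta)\cdot(\xi-\zeta)\qquad(\xi,\zeta\in\R^N),\label{mat}\\
b+\chi_t\le (G+E)(p,X+D^2\chi),\qquad b\ge (G-E)(q,Y).\label{visc}
\end{gather}
Here $B$ is as close as we wish to $D^2\phi$, the derivatives are taken at the perturbed point, and we have dropped the positive term $\varsigma/(\hat t-t)^2$. Inequality \eqref{key} does not involve $b,X,Y$ and is continuous in the other data. So we may compute at the original point, with $B=D^2\phi$.

Put $P=Y-X$. Taking $\xi=\zeta$ in \eqref{mat} gives $P\ge0$. Taking for $\xi=-\zeta$ an eigenvector of $B$ gives $\|P\|\ge4\kappa'$. Taking $|\zeta|=1$ and $\xi=(1\pm\tau)\zeta$, with $0<\tau\le1$, gives $(\pm2\tau+\tau^2)X\zeta\cdot\zeta\le\|P\|+\kappa\tau^2$. Therefore
\begin{equation}\label{X}
\|X\|\le\|P\|/\tau+\kappa\tau .
\end{equation}
Subtract the inequalities \eqref{visc}, and use (F1), (F3) and $\|Y\|\le\|X\|+\|P\|$. We obtain \eqref{key} with $Cm^2\kappa-2a\kappa'$ replaced by
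$$C_\alpha m\|X\|+m\|P\|-a\tr P,\qquad C_\alpha=2^{1+|\alpha|}.$$
Let $m_0=a/(4C_\alpha)$ and, if $m>0$, take $\tau=m/m_0$ in \eqref{X}. The last expression is then at most $4C_\alpha^2m^2\kappa/a-\frac a2\|P\|$. This also holds if $m=0$, and \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{time}]
Maximize $w-2\lambda\rho^{1-k}|x-x_0|^k-M(t-t_0)$ over the given set. The maximum is not attained where $|x-x_0|=\rho$, since the value at $(x_0,t)$ is larger. If it is attained at some $t>t_0$, then
$$M\le C\big(\mu^\alpha\lambda/\rho+K(1+\mu^{1+\alpha})\big).$$
For $\xi=0$ this follows from (ii), or from (i) and \eqref{pow}. For $\xi\neq0$ it follows from (i), since the gradient of the test function for $u$ is within $|\xi|/2$ of $\xi$. For larger $M$ the maximum is therefore attained at $t=t_0$, and $w(x_0,t_1)-M(t_1-t_0)\le w(x_0,t_0)+\lambda\rho$. The same applies to $-u$.
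\end{proof}

\section{Decay of the Lipschitz constant}\label{sdecay}

In this section and the next one we assume (F4).

\begin{prop}\label{dich}
For every $\eps>0$ there are $d,\delta\in(0,1)$, depending only on $\eps$ and universal quantities, with the following property. Let $v\in\Sc(0,0)$ be $1$-Lipschitz in $Q_1$, with $v(0,0)=0$. Then either $v$ is $(1-\delta)$-Lipschitz in $Q_{d/2}$, or $|v-e\cdot x|\le\eps$ in $Q_{1/2}$ for some unit vector $e$.
\end{prop}

The proof rests on the next two lemmas, in which $v\in\Sc(0,0)$ is $1$-Lipschitz in $Q_1$.

\begin{lemme}\label{small}
There is a universal $d_0\in(0,\frac1{64})$ such that the following holds for $0<d\le d_0$ and $0<\delta\le\frac18$. If
$$v(x,t)-v(y,t)\le(1-2\delta)d\quad\text{whenever }(x,t)\in\overline{Q_{2\sqrt d}},\ |x-y|=d,$$
then $v$ is $(1-\delta)$-Lipschitz in $Q_{d/2}$.
\end{lemme}

\begin{lemme}\label{rigid}
Suppose that $v(x_0,t_0)-v(x_0-de,t_0)=d$, where $(x_0,t_0)\in Q_{1/2}$, $|e|=1$ and $0<d\le\frac18$. Then $v-e\cdot x$ is constant in $B_{3/4}\times(-1,t_0]$.
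\end{lemme}

\begin{proof}[Proof of Proposition \ref{dich}]
Lemma \ref{time} with $\lambda=1$ and $\rho=|t-t'|^{1/2}$ shows that the functions $v$ are locally equicontinuous, and that
$$|v(x,t)-v(x,t')|\le C_0|t-t'|^{1/2}\qquad(x\in B_{1/2},\ |t-t'|\le\tfrac1{16}).$$
Fix $d\le d_0$ with $4C_0\sqrt d<\eps$. Suppose that the statement fails for $\delta=1/n$ and some $v_n$. By Lemma \ref{small} there are $(x_n,t_n)\in\overline{Q_{2\sqrt d}}$ and unit vectors $e_n$ with
$$v_n(x_n,t_n)-v_n(x_n-de_n,t_n)>(1-2/n)d.$$
Along a subsequence $v_n\to v\in\Sc(0,0)$, and $v$ satisfies the hypothesis of Lemma \ref{rigid} with $t_0\ge-4d$. So $v-e\cdot x$ is constant up to the time $t_0$, and it varies by at most $2C_0\sqrt d$ afterwards. Hence $|v-e\cdot x|\le4C_0\sqrt d<\eps$ in $Q_{1/2}$. This contradicts the choice of $v_n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
Fix $(x_0,t_0)\in Q_{d/2}$, and put
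$$\omega(s)=(1-\delta)s-\delta s^{5/4},\qquad \chi=\delta(|x-x_0|^2+t_0-t).$$
It suffices to show that $v(x,t)-v(y,t)-\omega(|x-y|)-\chi(x,t)\le0$ on the compact set
$$|x-y|\le d,\qquad t\le t_0,\qquad |x-x_0|^2+t_0-t\le2d,$$
on which $(x,t)\in\overline{Q_{2\sqrt d}}$. Suppose that the maximum is positive, and let $s=|x-y|$ at a maximum point. We have $\omega(s)\ge(1-2\delta)s$, so $s<d$ by hypothesis. Since $v$ is $1$-Lipschitz, $\chi<2\delta s$. Thus $s>0$ and $|x-x_0|^2+t_0-t<2s<2d$, so the maximum is a local one.

Now $\frac12\le|q|\le1$ and $|\nabla\chi|\le2\delta\sqrt{2s}$, whence $m^2\le C\delta\sqrt s$ by (F4). Also $\kappa\le1/s$ and $\kappa'=\frac5{16}\delta s^{-3/4}$. For small $d_0$, Lemma \ref{two} applies and gives
$$-\delta\le C\delta+C\delta s^{-1/2}-c\,\delta s^{-3/4},$$
with $C,c>0$ universal. The factor $\delta$ cancels, and the inequality is false for $s\le d_0$ if $d_0$ is small.
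\end{proof}

For Lemma \ref{rigid} we use the following form of the strong maximum principle.

\begin{lemme}\label{smp}
Let $D$ be open and convex, and let $g\ge0$ be continuous in $D\times(-1,t_0]$. Suppose that there are $c_0,C_0>0$ such that
$$\varphi_t\ge\Mc_*^-(D^2\varphi)-C_0|\nabla\varphi|$$
at every local minimum of $g-\varphi$ where $g+|\nabla\varphi|\le c_0$. If $g(x_0,t_0)=0$ for some $x_0\in D$, then $g\equiv0$.
\end{lemme}

\begin{proof}
Otherwise $g(x_1,t_1)>0$ for some $t_1<t_0$. Let $\bar x(t)$ be the affine path from $(x_1,t_1)$ to $(x_0,t_0)$. Take $\rho$ so small that the balls $\overline{B_\rho(\bar x(t))}$, $t_1\le t\le t_0$, lie in $D$, and $g(\cdot,t_1)>0$ on the first of them. Put
$$\zeta=\rho^2-|x-\bar x(t)|^2,\qquad\varphi=\varsigma e^{-M(t-t_1)}\zeta^2.$$
For small $\varsigma>0$, the function $g-\varphi$ has a negative minimum over $\{\zeta\ge0,\ t_1\le t\le t_0\}$, at a point where $\zeta>0$, $t>t_1$ and $g+|\nabla\varphi|\le c_0$. We have
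$$D^2\varphi=\varsigma e^{-M(t-t_1)}\big(8(x-\bar x)\otimes(x-\bar x)-4\zeta I\big).$$
The hypothesis therefore gives $-M\zeta^2+C\zeta\ge8a_*\rho^2$, with $C$ independent of $M$ and $\varsigma$. This is false for large $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
Let $\phi(z)=|z|+|z-de|^2$, and define in $B_{3/4}\times(-1,t_0]$
$$g(x,t)=\min_{|y|\le15/16}\big(\phi(x-y)-v(x,t)+v(y,t)\big).$$
This function is continuous. Since $v$ is $1$-Lipschitz, $g(x,t)\ge|x-y-de|^2$ for every minimizing $y$. Hence $g\geq0$, and $g(x,t)=0$ if and only if $v(x,t)-v(x-de,t)=d$.

Let $g-\varphi$ have a local minimum at a point where $g+|\nabla\varphi|\le c_0$, with $c_0$ small depending on $d$. A minimizing $y$ is then close to $x-de$. It is therefore interior, $|q|$ is close to $1$, and $D^2\phi\le(2+2/d)I$. Apply Lemma \ref{two} with $\chi=-\varphi$ and $\kappa'=0$. By (F4) we have $m^2\le C|\nabla\varphi|$, so
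$$\varphi_t\ge|p|^\alpha\Mc^-(D^2\varphi)-C_d|\nabla\varphi|\ge\Mc^-_*(D^2\varphi)-C_d|\nabla\varphi|.$$
By Lemma \ref{smp}, $g\equiv0$. So, for $t\le t_0$, $v(\cdot,t)$ has slope $1$ on each segment $[x-de,x]$ with $x\in B_{3/4}$. As $|\nabla v|\le1$, this forces $\nabla v=e$ almost everywhere, and $v=e\cdot x+c(t)$. Testing with $e\cdot x+\varphi(t)$ and using $G(e,0)=0$, we find that $c'=0$ in the viscosity sense. Thus $c$ is constant.
\end{proof}

\section{Interior regularity}

\begin{theo}\label{main}
Let $\alpha>-1$, let $F$ satisfy (F1)--(F4), and let $h,f$ be bounded and continuous. There is $\beta\in(0,1)$, depending only on $N,\alpha,a,A,\Lambda$, such that every bounded solution of \eqref{eq} in $Q_1$ is differentiable in $x$ and satisfies in $Q_{1/2}$
\begin{equation}\label{est}
\begin{gathered}
|\nabla u|\le C,\qquad |u(x,t)-u(x,t')|\le C|t-t'|^{\frac{1+\beta}2},\\
|\nabla u(x,t)-\nabla u(y,t')|\le C\big(|x-y|^\beta+|t-t'|^{\frac\beta2}\big).
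\end{gathered}
\end{equation}
The constant $C$ depends only on $N,\alpha,a,A,\Lambda,\tilde\omega$ and bounds for $u,h,f$.
\end{theo}

We begin with two preliminary results. In both of them $u(0,0)=0$.

\begin{prop}\label{alt}
For every $\eps>0$ there are $r_0>0$ and a finite set $\mathcal P$ of pairs $(\rho,\mu)$, with $Q(\rho,\mu)\subset Q_{1/2}$, having the following property. For each $r\in(0,r_0]$ there is $\eta>0$ such that every $u\in\Sc(\eta,\eta)$ in $Q_1$ with $|u|\le1$ satisfies one of the conditions
\begin{itemize}
\item[(D)] $|u_{r,1/2}|\le1$ in $Q_1$;
\item[(N)] $|u_{\rho,\mu}-e\cdot x|\le\eps$ in $Q_1$, for some $(\rho,\mu)\in\mathcal P$ and some unit vector $e$.
\end{itemize}
\end{prop}

\begin{proof}
Consider first $v\in\Sc(0,0)$ with $|v|\le1$ and $v(0,0)=0$. By Proposition \ref{cont}(b), $v$ is $\mu_0$-Lipschitz in some $Q(\rho_0,\mu_0)\subset Q_{1/2}$, with $\rho_0,\mu_0$ universal. Take $d,\delta$ from Proposition \ref{dich} for $\eps/4$, and $\bar\rho$ with $Q(\bar\rho,1-\delta)\subset Q_{d/2}$. Put $\rho_i=\bar\rho^{\,i}\rho_0$ and $\mu_i=(1-\delta)^i\mu_0$. If $v_{\rho_i,\mu_i}$ is $1$-Lipschitz in $Q_1$, then either so is $v_{\rho_{i+1},\mu_{i+1}}$, or $v$ satisfies (N) for the pair $(\rho_i/2,\mu_i)$, with $\eps/2$ in place of $\eps$.

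If the second case does not occur for $i<n$, then $v$ is $\mu_n$-Lipschitz in $Q(\rho_n,\mu_n)$. When this cylinder contains $\overline{Q(r,1/2)}$, Lemma \ref{time} gives
$$|v|\le(2\mu_n+C\mu_n^{1+\alpha})\,r\quad\text{in }Q(r,1/2).$$
Fix $n$ so that the right hand side is at most $r/4$. Then fix $r_0$ so that the inclusion holds, and let $\mathcal P=\{(\rho_i/2,\mu_i):i<n\}$. Thus $v$ satisfies (D) with the bound $\frac12$, or (N) with the bound $\eps/2$.

If the proposition failed for some $r\le r_0$ and a sequence $\eta\to0$, the counterexamples would converge along a subsequence, uniformly in $Q_{1/2}$, to such a function $v$. This follows from Proposition \ref{cont}(a) and Lemma \ref{stab}. They would then eventually satisfy (D) or (N), a contradiction.
\end{proof}

\begin{prop}\label{flat}
There are universal $\eps_0,\eta_1,\bar\beta,C>0$ with the following property. Let $\frac34\le|p|\le\frac32$, $u\in\Sc(\eta_1,\eta_1\eps_0)$ and $|u-p\cdot x|\le\eps_0$ in $Q_1$. Then there is $\bar p$ with $|\bar p|\le2$ and $|u-\bar p\cdot x|\le C|(x,t)|^{1+\bar\beta}$ in $Q_1$.
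\end{prop}

\begin{proof}
We use the following theorem of L. Wang \cite{W}, which requires no convexity. If $H$ is as in Proposition \ref{lin}, $w_t=H(D^2w)$ and $|w|\le1$ in $Q_{1/2}$, and $w(0,0)=0$, then
\begin{equation}\label{wang}
|w-\zeta\cdot x|\le C_1|(x,t)|^{1+\beta_0}\quad\text{in }Q_{1/2}
\end{equation}
for some $|\zeta|\le C_1$, where $C_1$ and $\beta_0\in(0,1)$ are universal. Fix $\bar\beta\in(0,\beta_0)$, and $\nu\in(0,\frac14)$ with $2C_1(2\nu)^{1+\beta_0}\le\nu^{1+\bar\beta}$.

We claim that the following holds if $\eps_0,\eta_1$ are small. Let $\eps\le\eps_0$, $\frac12\le|p|\le2$, $u\in\Sc(\eta_1,\eta_1\eps)$ and $|u-p\cdot x|\le\eps$ in $Q_1$. Then there is $p'$ with
$$|p'-p|\le C_1\eps,\qquad |u-p'\cdot x|\le\eps\nu^{1+\bar\beta}\quad\text{in }Q_\nu.$$
Indeed, Proposition \ref{lin} would apply to a sequence of counterexamples with $\eps_0,\eta_1\to0$. By \eqref{wang}, $p'=p_n+\eps_n\zeta$ would then work for large $n$.

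By \eqref{scal}, $u_{\nu,1}$ satisfies the hypotheses of the claim with $p'$ and $\eps\nu^{\bar\beta}$, provided that $\frac12\le|p'|\le2$. Decrease $\eps_0$ so that $C_1\eps_0/(1-\nu^{\bar\beta})\le\frac14$. The claim can then be iterated indefinitely, and the slopes converge geometrically to the required $\bar p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use Proposition \ref{alt} with $\eps=\eps_0$. Choose $r\le r_0$ so small that the number $b$ defined by $r^b=\frac12$ satisfies
$$b(1+|\alpha|)<1,\qquad(1-|\alpha|b/2)(1+\bar\beta)\ge1+b.$$
Decrease $\eta$ so that $u\in\Sc(\eta,\eta)$ implies $u_{\rho,\mu}\in\Sc(\eta_1,\eta_1\eps_0)$ for all $(\rho,\mu)\in\mathcal P$.

Suppose first that $u\in\Sc(\eta,\eta)$, $u(0,0)=0$ and $|u|\le1$ in $Q_1$. Put
$$u_j=u_{r^j,2^{-j}},\qquad \mathcal Q_j=Q(r^j,2^{-j})=B_{r^j}\times(-r^{j(2-\alpha b)},0].$$
Since $b(1+\alpha)\le1$, \eqref{scal} gives $u_j\in\Sc(\eta,\eta)$. We claim that for some $|p|\le C$
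\begin{equation}\label{iter}
|u-p\cdot x|\le Cr^{j(1+b)}\quad\text{in }\mathcal Q_j,\ \text{for all }j\ge0.
\end{equation}
If every $u_j$ satisfies (D), this holds with $p=0$. Otherwise let $J$ be the first index for which (D) fails. Then $|u_j|\le1$ for $j\le J$, and $u_J$ satisfies (N). By Proposition \ref{flat} and the finiteness of $\mathcal P$, there is $|\bar p|\le C$ with
$$|u_J-\bar p\cdot x|\le C|(x,t)|^{1+\bar\beta}\quad\text{in }Q_1.$$
In $\mathcal Q_i$ we have $|(x,t)|\le2r^{i(1-|\alpha|b/2)}$, so the right hand side is at most $Cr^{i(1+b)}$ there. This gives \eqref{iter} for $j\ge J$, with $p=2^{-J}\bar p$. For $j<J$ it follows from $|u_j|\le1$ and $|p|\le C2^{-j}$.

From \eqref{iter} we deduce
\begin{equation}\label{pt}
|u-p\cdot x|\le C\big(|x|^{1+b}+|t|^{\frac{1+b}{2-\alpha b}}\big)\le C|(x,t)|^{1+\beta},
\end{equation}
where $\beta=\min\big(b,\frac{b(2+\alpha)}{2-\alpha b}\big)>0$.

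Now let $u$ be as in the theorem. Translate a point of $Q_{1/2}$ to the origin, subtract $u(0,0)$, and put $\lambda=(1+2\|u\|_\infty)/R$. The height of $Q(R,\lambda)$ is a constant times $R^{2+\alpha}$, and tends to $0$ with $R$. By (F2) and \eqref{scal}, for a fixed small $R$ we have $u_{R,\lambda}\in\Sc(\eta,\eta)$ and $|u_{R,\lambda}|\le1$. So at each $(x_0,t_0)\in Q_{1/2}$ there is an affine function $\ell(x)$, of bounded slope, with
\begin{equation}\label{exp}
|u(x,t)-\ell(x)|\le C|(x-x_0,t-t_0)|^{1+\beta}\qquad\text{for }t\le t_0.
\end{equation}
Outside the small cylinder this follows from the boundedness of $u$.

Finally, take two points at parabolic distance $\varrho\le\frac12$, and let $(y,t')$ be the earlier one. Comparing both expansions on $B_\varrho(y)\times\{t'\}$ shows that their slopes differ by at most $C\varrho^\beta$. This proves \eqref{est} in $Q_{1/2}$. The same argument applies in every $Q_R$ with $R<1$.
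\end{proof}

\section{The Dirichlet problem}

Let $\Omega$ be a bounded domain. We consider a bounded solution $u\in C(\overline\Omega\times[0,T))$ of \eqref{eq} in $\Omega\times(0,T)$, equal to $\psi$ on the parabolic boundary. As in \cite{D}, $\psi$ is Lipschitz in $t$.

\subsection{The case of domains with the cone property}

We recall what is needed from \cite{D}. Suppose that $\Omega$ satisfies the uniform exterior cone condition, that $F$ and $h$ satisfy the hypotheses (H1)--(H5) of that paper, and that $f$ is bounded and continuous. There is an exponent $\gamma\in(0,1)$, that of the cone barrier, with the following property. If $\psi$ is $\gamma$-H\"older in $x$, the problem has a unique solution, and
\begin{equation}\label{lat}
|u(x,t)-\psi(z,t)|\le C_1|x-z|^\gamma\qquad(x\in\Omega,\ z\in\partial\Omega);
\end{equation}
see \cite[Section 4 and Proposition 6]{D}. If moreover $f$ is $\gamma_f$-H\"older in $t$, then \cite[Theorem 2]{D} gives a global H\"older estimate, with exponent $\gamma$ in $x$ and exponent
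$$\min\Big(\gamma_f,\ \frac{\gamma}{2+\alpha+\max(\alpha,0)-\alpha\gamma}\Big)$$
in $t$. The next theorem applies in particular to this solution, and needs no regularity of $f$ in time.

\begin{theo}\label{cone}
Assume (F1)--(F3). Let $\gamma\in(0,1)$, let $\psi$ be $\gamma$-H\"older in $x$, and suppose that \eqref{lat} holds. Then in $\overline\Omega\times[0,T)$
$$|u(x,t)-u(y,t')|\le C\Big(|x-y|^\gamma+|t-t'|^{\frac{\gamma}{2+\alpha-\alpha\gamma}}\Big),$$
where $C$ depends on $f$ and $h$ only through their sup norms. If (F4) also holds, then $u$ satisfies \eqref{est} locally in $\Omega\times(0,T)$.
\end{theo}

\begin{proof}
Let $T'<T$, and suppose that $u(x,t)-u(y,t)-L|x-y|^\gamma$ has a positive maximum over $\overline\Omega^2\times[0,T']$. For large $L$, \eqref{lat} and the regularity of $\psi$ show that $x,y\in\Omega$ and $t>0$ at this maximum. Also $0<s=|x-y|\le(2\|u\|_\infty/L)^{1/\gamma}$. Freeze $F$ at $(x,t)$. Near the two points we have $u\in\Sc(\tilde\omega(2s),K)$, with $K=\|f\|_\infty+\|h\|_\infty$. Lemma \ref{two} with $\chi=0$ and $|q|=\gamma Ls^{\gamma-1}$ gives
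$$0\le\frac{|q|^{1+\alpha}}{s}\big(C\tilde\omega(2s)^2-2a(1-\gamma)\big)+CK(1+|q|^{1+\alpha}).$$
This is false for a large $L$ independent of $T'$, which proves the estimate in $x$.

For the estimate in $t$, we may assume that $\rho=|t-t'|^{1/(2+\alpha-\alpha\gamma)}$ is small. Note that $|t-t'|\le\rho^\gamma$. If $\dist(x,\partial\Omega)\le\rho$, then \eqref{lat} gives $|u(x,t)-u(x,t')|\le C\rho^\gamma$. Otherwise Lemma \ref{time}, with $\xi=0$ and $\lambda=L\rho^{\gamma-1}$, bounds this difference by
$$L\rho^\gamma+C\rho^{(\gamma-1)(1+\alpha)-1}|t-t'|=(L+C)\rho^\gamma.$$
The last assertion follows from Theorem \ref{main}.
\end{proof}

\subsection{The case of $C^{1,\theta}$ domains}

\begin{theo}\label{bdry}
Assume (F1)--(F4). Let $\theta\in(0,1)$, let $\partial\Omega$ be of class $C^{1,\theta}$, and let $\psi(\cdot,t)$ be bounded in $C^{1,\theta}(\overline\Omega)$ uniformly in $t$. There is $\beta>0$, depending only on $N,\alpha,a,A,\Lambda,\theta$, such that \eqref{est} holds in $\overline\Omega\times[t_*,T)$ for every $t_*>0$. The constant $C$ now depends also on $\Omega$, $t_*$ and the norms of $\psi$.
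\end{theo}

Write $x=(x',x_N)$. For $\xi\in\R^N$ with $\xi_N=0$, we say that $u\in\Bc(\eta,\sigma,\xi)$ if there is an open set $D$ with
$$\{x\in B_1:x_N>\sigma|x|^{1+\theta}\}\subset D\subset\{x\in B_1:x_N>-\sigma|x|^{1+\theta}\}$$
such that $u\in\Sc(\eta,\sigma)$ in $D\times(-1,0]$, $u$ is continuous up to $\partial D\cap B_1$, and
$$|u-\xi\cdot x|\le\sigma(|x|^{1+\theta}+|t|)\quad\text{for }x\in\partial D\cap B_1.$$
Inequalities involving $u$ are understood on its domain. If $Q(r,\lambda)\subset Q_1$, then
\begin{equation}\label{bscal}
u_{r,\lambda}\in\Bc\big(\eta,\ \sigma\max(r^\theta,r^\theta\lambda^{-1},r\lambda^{-1-\alpha}),\ \xi/\lambda\big).
\end{equation}
We need a barrier estimate and a substitute for Proposition \ref{dich}.

\begin{lemme}\label{bar}
There are universal $c_1,C>0$ with the following property. Let $\sigma\le c_1$, $u\in\Bc(c_1,\sigma\eps,\xi)$, $p-\xi\in\R e_N$, $|p|\le2$ and $|u-p\cdot x|\le\eps$. Suppose that either $\eps=1$, or $\eps\le c_1$ and $|p|\ge\frac12$. Then $|u-p\cdot x|\le C\eps(x_N+2\sigma)$ in $Q_{1/2}$.
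\end{lemme}

\begin{proof}
The function $w=(u-p\cdot x)/\eps$ satisfies $|w|\le4\sigma$ on $\partial D\cap B_1$. Put $z=x_N+\sigma\ge0$. For $(x_0,t_0)\in Q_{1/2}$, we compare $w$ with
$$\varphi=4\sigma+L(2z-z^2)+100(|x'-x_0'|^2+t_0-t)$$
in the part of the domain where $z\le\frac14$, $t\le t_0$ and $|x'-x_0'|^2+t_0-t\le\frac1{100}$. For $L\ge3$ we have $w\le\varphi$ on the parabolic boundary of this set.

Let $q=p+\eps\nabla\varphi$. For $L$ large and then $c_1$ small, we have $L\le|q|\le3L$ in the first case, and $\frac14\le|q|\le3$ in the second. At a positive maximum of $w-\varphi$ we would get
$$-100\le|q|^\alpha(C-aL)+c_1(1+|q|^{1+\alpha}),$$
which is false in both cases. So $w\le4\sigma+2Lz$ at $(x_0,t_0)$ if $z\le\frac14$ there, and this bound is trivial otherwise. The same applies to $-u$.
\end{proof}

Consider a sequence satisfying the hypotheses of Lemma \ref{bar} with $\sigma_n\to0$, and suppose that $w_n\to w$ locally uniformly in $Q_1^+$. The lemma gives $|w|\le Cx_N$ in $Q_{1/2}^+$. If we extend $w$ by $0$ for $x_N\le0$, it also gives
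\begin{equation}\label{unif}
\sup_{Q_{1/2}}|w_n-w|\to0 .
\end{equation}

\begin{lemme}\label{bdich}
For every $\eps>0$ there are $\rho,\delta\in(0,1)$ with the following property. Let $v\in\Sc(0,0)$ and $|v-\xi\cdot x|\le cx_N$ in $Q_1^+$, where $\xi_N=0$ and $|\xi|^2+c^2=1$. Then either $|v-\xi\cdot x|\le(c-\delta)x_N$ in $Q_\rho^+$, or $|v-e\cdot x|\le\eps$ in $Q^+_{1/2}$ for one of the vectors $e=\xi\pm ce_N$.
\end{lemme}

\begin{proof}
By Proposition \ref{cont}(a) and the bound $|v-\xi\cdot x|\le x_N$, these functions have a common modulus of continuity in $Q_{1/2}^+$. Take $d$ so small that $|v(x,t)-v(x,t')|\le\eps/2$ there for $|t-t'|\le2d^2$. Put
$$\rho=d^2/2,\qquad\Gamma=\{|x'|\le2d,\ x_N=\rho,\ -2d^2\le t\le0\}.$$
The functions $g_\pm=cx_N\mp(v-\xi\cdot x)$ are nonnegative. Since $\xi\pm ce_N$ are unit vectors, (F1) gives $\varphi_t\ge\Mc_*^-(D^2\varphi)$ at any local minimum of $g_\pm-\varphi$ where $|\nabla\varphi|\le\frac12$.

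Suppose that $g_+\geq\delta$ and $g_-\ge\delta$ on $\Gamma$, with $\delta\le\frac18$. For $(x_0,t_0)\in Q_\rho^+$ let
$$\varphi=\delta\big(x_N+Lx_N^2-|x'-x_0'|^2-(t_0-t)\big),$$
with $L$ universal and so large that $\varphi_t<\Mc^-_*(D^2\varphi)$. We may assume that $d$ was chosen with $L\rho\le1$. On the set
$$0\le x_N\le\rho,\qquad t\le t_0,\qquad|x'-x_0'|^2+t_0-t\le d^2$$
we have $|\nabla\varphi|\le\frac12$, and $\varphi\le g_\pm$ on its parabolic boundary. Hence $\varphi\le g_\pm$ on the whole set. So $g_\pm\ge\delta x_N$ in $Q^+_\rho$, which is the first alternative.

If the lemma failed for all $\delta=1/n$, a subsequence of counterexamples would therefore converge to some $v$ for which $g_+$ or $g_-$ vanishes at a point of $\Gamma$. By Lemma \ref{smp}, $v=e\cdot x$ up to the time of this point. Then $|v-e\cdot x|\le\eps/2$ in $Q_{1/2}^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry}]
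In this proof the constants may depend on $\theta$.

\emph{Step 1. Proposition \ref{flat} holds for $u\in\Bc(\eta_1,\eta_1\eps_0,\xi)$ and $p-\xi\in\R e_N$.} In its compactness argument, Proposition \ref{lin} and Lemma \ref{bar} give \eqref{unif}. The limit solves $w_t=H(D^2w)$ in $Q_{1/2}^+$ and vanishes on $\{x_N=0\}$. For such functions, \eqref{wang} holds in $Q_{1/2}^+$ with $\zeta\in\R e_N$ and other universal constants; see \cite{W} and \cite[Theorem 2.8]{LZ}. So $p'-\xi\in\R e_N$. If we take $\bar\beta\le\theta$, \eqref{bscal} shows that the hypotheses are reproduced at each step of the iteration.

\emph{Step 2. Proposition \ref{alt} holds for $u\in\Bc(\eta,\eta,\xi)$ with $|\xi|\le1$ and $|u-\xi\cdot x|\le1$, with the alternatives}
\begin{itemize}
\item[(D$'$)] $|2\xi|\le1$ and $|u_{r,1/2}-2\xi\cdot x|\le1$ in $Q_1$;
\item[(N$'$)] $|u_{\rho,\mu}-p\cdot x|\le\eps$ in $Q_1$, where $(\rho,\mu)\in\mathcal P$, $\frac34\le|p|\le\frac32$ and $p-\xi/\mu\in\R e_N$.
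\end{itemize}
By Proposition \ref{cont}(a), Lemma \ref{stab} and \eqref{unif}, it suffices to prove this with a margin for the limits as $\eta\to0$. These are functions $v\in\Sc(0,0)$ with $|v-\xi\cdot x|\le Cx_N$ in $Q_{1/2}^+$.

Take $\rho,\delta$ from Lemma \ref{bdich} for $\eps/4$. Put $\mu_i=(1-\delta^2)^{i/2}(C+1)$ and $\rho_i=\bar\rho^{\,i}\rho_0$, where $Q(\rho_0,\mu_0)\subset Q_{1/2}$ and $Q(\bar\rho,\sqrt{1-\delta^2})\subset Q_\rho$. Consider the property
$$|\xi|\le\mu_i,\qquad |v-\xi\cdot x|\le(\mu_i^2-|\xi|^2)^{1/2}x_N\quad\text{in }Q(\rho_i,\mu_i)^+.$$
It holds for $i=0$. If it holds for $i$, apply Lemma \ref{bdich} to $v_{\rho_i,\mu_i}$, and note that $(c-\delta)^2\le c^2-\delta^2$ when $c\geq\delta$. Either the property holds for $i+1$, or (N$'$) holds for $(\rho_i/2,\mu_i)$ with $|p|=1$ and the bound $\eps/2$. If the property holds for the first $n$ with $\mu_n\le\frac14$, then (D$'$) holds with both bounds equal to $\frac12$, for all small $r$.

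\emph{Step 3. Expansion at the boundary.} Let $z\in\partial\Omega$ and $t_0\ge t_*$. Move $(z,t_0)$ to the origin, with inner normal $e_N$, and subtract $\psi(z,t_0)$. Let $\xi$ be the tangential gradient of $\psi$ there. Take $\lambda=2(1+2\|u\|_\infty)/R$. By \eqref{bscal}, for a fixed small $R$ the function $u_{R,\lambda}$ satisfies the hypotheses of Step 2, with $\xi/\lambda$.

Now run the iteration in the proof of Theorem \ref{main}, with the additional requirement $b\le\theta$. By \eqref{bscal}, the rescaled functions stay in $\Bc(\eta,\eta,\cdot)$. They are bounded by $2$ as long as (D$'$) holds, and Step 1 applies when (N$'$) occurs. This gives \eqref{iter}, and hence \eqref{exp} at $(z,t_0)$, with an affine function $\ell_z$ of bounded slope. Let $\beta_1$ be the smaller of the exponent so obtained and that of Theorem \ref{main}.

\emph{Step 4. Conclusion.} Let $x_0\in\Omega$ and $t_0\ge t_*$. By Theorem \ref{main} we may assume that $\varrho=\dist(x_0,\partial\Omega)=|x_0-z|$ is small. Write $s=|(x-x_0,t-t_0)|$ for $t\le t_0$. By Step 3,
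$$|u-\ell_z|\le C(\varrho+s)^{1+\beta_1}.$$
In particular $\varrho^{-1}\big(u(x_0+\varrho x,t_0+\varrho^2t)-u(z,t_0)\big)$ is bounded in $Q_1$. It solves an equation of the form \eqref{eq} with the same bounds. So \eqref{exp} gives an affine function $\ell$ of bounded slope with
$$|u-\ell|\le C\varrho^{-\beta_1}s^{1+\beta_1}\qquad\text{for }s<\varrho.$$
Put $r=\varrho^{1+\beta_1/2}$ and $\beta=\beta_1^2/(2+\beta_1)$. For $s\le r$ the last bound is at most $Cs^{1+\beta}$. Since $\varrho^{1+\beta_1}\le r^{1+\beta}$, the two bounds give $|\ell-\ell_z|\le Cr^{1+\beta}$ in $B_r(x_0)$. Hence $|\ell-\ell_z|\le Cr^\beta s$ for $s\ge r$, and $|u-\ell|\le Cs^{1+\beta}$ in this range too.

Thus \eqref{exp} holds at every point of $\overline\Omega\times[t_*,T)$. For $y\in\overline\Omega$ and small $\varrho$, the set $\Omega\cap B_\varrho(y)$ contains a ball of radius $c\varrho$. So \eqref{est} follows as in Theorem \ref{main}.
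\end{proof}

\section{Appendix}

We show that (F4) cannot be dropped from Theorem \ref{main}. The function $U$ below is a known one-homogeneous solution of a linear uniformly elliptic equation; see \cite{HNY}. The point here is that the coefficients can be written as H\"older functions of the direction of $\nabla U$.

\begin{prop}
Let $N\ge4$ and $\alpha>-1$. There is an operator $F(p,X)=|p|^\alpha\tr(\mathbf A(p)X)$, with $\mathbf A$ even and homogeneous of degree $0$, which satisfies (F1)--(F3) with $\varpi(s)=\Lambda s^{1/3}$, and for which $u_t=F(\nabla u,D^2u)$ has a stationary Lipschitz solution that is not differentiable.
\end{prop}

\begin{proof}
Write $x=(x^1,x^2,x^3)\in\R^2\times\R^2\times\R^{N-4}$, and put
$$R=(|x^1|^2+|x^2|^2)^{1/2},\qquad c=\frac{|x^1|^2-|x^2|^2}{R^2},\qquad U=Rc,$$
with $U=0$ where $R=0$. For $R>0$ one computes
\begin{gather*}
\nabla_{x^1}U=(2-c)\frac{x^1}R,\qquad\nabla_{x^2}U=-(2+c)\frac{x^2}R,\\
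|\nabla_{x^1}U|^2-|\nabla_{x^2}U|^2=c^3,\qquad|\nabla U|^2=4-3c^2\ge1,\\
2R\,\Delta_{x^1}U=4-5c+3c^2,\qquad2R\,\Delta_{x^2}U=-(4+5c+3c^2).
\end{gather*}
The function $\Theta(c)=c^3/(4-3c^2)$ maps $[-1,1]$ onto itself, and $\Theta'(c)\ge\frac9{16}c^2$. So $\Theta^{-1}$ is $\frac13$-H\"older. For $p=(p^1,p^2,p^3)\neq0$ define
\begin{gather*}
\bar c(p)=\Theta^{-1}\Big(\frac{|p^1|^2-|p^2|^2}{|p|^2}\Big),\\
\mathbf A(p)=\operatorname{diag}\big((4+5\bar c+3\bar c^2)I_2,\ (4-5\bar c+3\bar c^2)I_2,\ I_{N-4}\big).
\end{gather*}
Then $I\le\mathbf A\le12I$, and (F1)--(F3) hold as stated. Where $R>0$ we have $\bar c(\nabla U)=c$, so $F(\nabla U,D^2U)=0$ classically, with $\nabla U\neq0$. Finally, $U=|x^1|$ on $\{x^2=0\}$ and $U=-|x^2|$ on $\{x^1=0\}$. So at a point where $R=0$, $U$ is not differentiable and no test function touches it from either side. Hence $U$ is a viscosity solution.
\end{proof}

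\end{document}
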